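\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dett}{det}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\length}{length}
\newcommand{\defining}[1]{\textbf{#1}}

\title[An elementary proof for ranks of invariant forms]{An elementary proof of the lower bound for ranks of invariant forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the Derksen--Teitler bound on the cactus rank of a space of forms preserved by a connected algebraic group.
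The commutative algebra of the earlier proofs is replaced by one sum of squares,
which exhibits linearly independent functions on an apolar scheme.
For the generic determinant these functions are the minors that omit a fixed entry.
\end{abstract}

\maketitle

\section{Introduction}

A form $F \in \C[x_1,\dotsc,x_n]$ of degree $d$ can always be written as
\[
  F = c_1 \ell_1^d + \dotsb + c_r \ell_r^d
\]
with scalars $c_i$ and linear forms $\ell_i$, and the smallest possible $r$ is its \defining{Waring rank} $r(F)$.
For instance, $4xy = (x+y)^2-(x-y)^2$ and $r(xy)=2$.
Allowing any finite scheme in place of the set of points $[\ell_i]$ leads to the cactus rank $cr(F) \leq r(F)$.
See \cite{IK} for background.

The determinant $\dett_n$ of a generic $n \times n$ matrix is a standard test for lower bounds.
Sylvester's catalecticants show that $cr(\dett_n) \geq \binom{n}{\lfloor n/2 \rfloor}^2$, which is $9$ when $n=3$.
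Shafiei \cite{Sh} applied a theorem of Ranestad and Schreyer \cite{RS} to reach $\frac12\binom{2n}{n}$, which is $10$ when $n=3$.
Derksen and Teitler \cite{DT} then reached $\binom{2n}{n}-\binom{2n-2}{n-1}$, which is $14$ when $n=3$.
Their bound comes from the following statement, in which $\Diff(F)$ denotes the span of $F$ and all its iterated partial derivatives.

\begin{theorem}[Derksen--Teitler]\label{thm: special}
If a connected algebraic group acts irreducibly on $V = \Span\{x_1,\dotsc,x_n\}$ and fixes $F \in S^d V$, then
\[
  r(F) \geq cr(F) \geq \dim \Diff(F) - \dim \Diff(\d F/\d x_1).
\]
\end{theorem}

Their main theorem \cite[Theorem~3.3]{DT} also covers reducible representations and spaces of forms.
We prove it in that generality as Theorem~\ref{thm: main}.

The proof in \cite{DT} first uses the group to move an apolar scheme off a hyperplane.
It then follows \cite{RS} in intersecting the cone over the scheme with a hypersurface, here that hyperplane,
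and compares the length of the intersection with the length of a quotient of the apolar algebra.
The most compact version we know of this second part is that of Buczy\'nski and Teitler \cite[Proposition~3]{BT}, for a single form.
It takes the formulas for both lengths as known.
Carlini, Catalisano, Chiantini, Geramita, and Woo \cite[\S3]{CCCGW} carry out the same kind of computation with Hilbert functions,
as do Han, Ju, Kim, Kim, and Sim \cite[\S2.4]{HJKKS} in a multigraded setting.

We keep the first part and replace the second, so that neither length has to be computed.
The bound in Theorem~\ref{thm: special} is the dimension of the space of those $f \in \Diff(F)$ in which $x_1$ does not occur.
Given such an $f \neq 0$, conjugate its coefficients, homogenize it, and apply it to $f$ as a differential operator.
The result is a positive number, while every equation of an apolar scheme sends $f$ to zero.
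So the conjugate of $f$ is a nonzero function on the scheme, and the bound follows.

The positivity here is that of Fischer's inner product \cite{F}.
Using it to show that a polynomial cannot vanish on a finite set or scheme is an idea from the theory of least interpolation of de Boor and Ron \cite{dBR1,dBR2}.
What we add is its application to the derivatives that omit a variable, which we have not seen elsewhere.
Our proof does not rely on any result of the papers just cited.

Section~\ref{section: preparation} recalls the definitions, Section~\ref{section: main results} gives the proof,
and Section~\ref{section: examples} recovers some of the bounds of \cite{DT} by counting derivatives.

\section{Preparation}\label{section: preparation}

We work over $\C$, with the conventions of \cite{DT}.

\subsection{Apolarity}

Let $x_1,\dotsc,x_n$ and $\d_1,\dotsc,\d_n$ be dual bases of $V$ and $V^*$.
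An element of $S(V^*) = \C[\d_1,\dotsc,\d_n]$ is both a polynomial function on $V$
and a differential operator on $S(V) = \C[x_1,\dotsc,x_n]$, with $\d_i = \d/\d x_i$.
For a subspace $W \subseteq S^d V$ put
\[
  \Diff(W) = \Span\{ \Psi F \mid \Psi \in S(V^*),\ F \in W \}.
\]
The saturated ideal $I_Z \subseteq S(V^*)$ of a closed subscheme $Z \subseteq \PP V$ is spanned by the forms that restrict to zero on $Z$.
We call $Z$ \defining{apolar to $W$} if $I_Z$ annihilates $W$.
Since the operators commute, we then have
\begin{equation}\label{eq: apolar}
  \Theta f = 0 \qquad \text{for all $\Theta \in I_Z$ and $f \in \Diff(W)$.}
\end{equation}

\subsection{Simultaneous ranks}

The \defining{Waring rank} $r(W)$ is the smallest number of powers $\ell_i^d$, $\ell_i \in V$, whose span contains $W$.
The \defining{cactus rank} $cr(W)$ is the minimum length of a zero-dimensional scheme apolar to $W$.
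The \defining{smoothable rank} $sr(W)$ is the same minimum taken over flat limits of reduced schemes.
For a single form one takes $W = \C F$.

If $\Theta$ is homogeneous of degree $k$, then $\Theta \ell^d = \frac{d!}{(d-k)!}\Theta(\ell)\ell^{d-k}$ for $k \leq d$, and $\Theta\ell^d = 0$ for $k>d$.
So when the $\ell_i^d$ span a space containing $W$, the reduced scheme formed by the $[\ell_i]$ is apolar to $W$.
Hence
\begin{equation}\label{eq: ranks}
  r(W) \geq sr(W) \geq cr(W).
\end{equation}

\subsection{Affine coordinates}

The complement of the hyperplane $\d_1 = 0$ in $\PP V$ is an affine space with coordinates $t_i = \d_i/\d_1$, $2 \leq i \leq n$.
A zero-dimensional scheme $Z$ that misses the hyperplane is given by an ideal $J_Z \subseteq \C[t] = \C[t_2,\dotsc,t_n]$,
and its \defining{length} is $\dim \C[t]/J_Z$.
Restricting a form to this chart means setting $\d_1 = 1$.
Thus, whether or not $Z$ is reduced, a homogeneous $\Theta$ satisfies
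\begin{equation}\label{eq: chart}
  \Theta \in I_Z \iff \Theta(1,t_2,\dotsc,t_n) \in J_Z.
\end{equation}

We use multi-indices $\alpha = (\alpha_2,\dotsc,\alpha_n)$, with $|\alpha| = \sum \alpha_i$ and $\alpha! = \prod \alpha_i!$.
For $f = \sum c_\alpha x^\alpha$ in $\C[x_2,\dotsc,x_n]$ we write $\bar f = \sum \overline{c_\alpha}\, t^\alpha \in \C[t]$,
where $\overline{c_\alpha}$ is the complex conjugate.

\section{Main Results}\label{section: main results}

We begin with a scheme that already misses the hyperplane. No group is needed for this.
For a single form, the numerical inequality below is \cite[Proposition~3]{BT}.

\begin{theorem}\label{thm: injective}
Let $Z \subseteq \PP V$ be a zero-dimensional scheme that is apolar to $W \subseteq S^d V$ and misses the hyperplane $\d_1=0$.
Put $K = \Diff(W) \cap \C[x_2,\dotsc,x_n]$.
Then the conjugate-linear map $K \to \C[t]/J_Z$, $f \mapsto \bar f$, is injective, and
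\[
  \length(Z) \geq \dim K = \dim \Diff(W) - \dim \Diff(\d_1 W).
\]
\end{theorem}

\begin{proof}
Let $f = \sum c_\alpha x^\alpha \in K$ be nonzero of degree $k$, not necessarily homogeneous.
The homogenization of $\bar f$ is
\[
  \Theta = \sum_{|\alpha| \leq k} \overline{c_\alpha}\; \d_1^{\,k-|\alpha|} \d_2^{\alpha_2} \dotsm \d_n^{\alpha_n}.
\]
The terms with $|\alpha|<k$ are divisible by $\d_1$, so they annihilate $f$.
For $|\alpha| = k = \deg f$ we have $\d_2^{\alpha_2} \dotsm \d_n^{\alpha_n} f = \alpha!\, c_\alpha$.
Therefore
\begin{equation}\label{eq: squares}
  \Theta f = \sum_{|\alpha|=k} \alpha!\, |c_\alpha|^2 > 0.
\end{equation}
So $\Theta \notin I_Z$ by \eqref{eq: apolar}, and $\bar f \notin J_Z$ by \eqref{eq: chart}.
This proves injectivity and the inequality.
The equality holds because $\d_1$ maps $\Diff(W)$ onto $\Diff(\d_1 W)$ with kernel $K$.
\end{proof}

The main theorem follows by moving $Z$, exactly as in \cite{DT}.

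\begin{theorem}[{Derksen--Teitler \cite[Theorem~3.3]{DT}}]\label{thm: main}
Suppose that $V$ is a representation of a connected algebraic group $G$, that the subspace $W \subseteq S^d V$ is $G$-stable,
and that $0 \neq \d \in V^*$ lies in no proper subrepresentation of $V^*$.
Then
\[
  r(W) \geq sr(W) \geq cr(W) \geq \dim \Diff(W) - \dim \Diff(\d W).
\]
\end{theorem}

\begin{proof}
Choose the bases so that $\d_1 = \d$.
Let $Z$ be apolar to $W$, of length $cr(W)$, and supported at $[\ell_1],\dotsc,[\ell_s]$.
The orbit of $\d$ spans a subrepresentation, which must be $V^*$.
Hence none of the regular functions $g \mapsto \d(g\ell_i) = (g^{-1}\d)(\ell_i)$ is identically zero on $G$.
A connected algebraic group is irreducible, so they are all nonzero at some $g$.
Then $gZ$ misses the hyperplane $\d = 0$, has length $cr(W)$, and is apolar to $gW = W$.
Apply Theorem~\ref{thm: injective} to $gZ$, and use \eqref{eq: ranks}.
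\end{proof}

\begin{remark}
Here is what the proof dispenses with.
Write $T = S(V^*)$ and let $W^\perp \subseteq T$ be the annihilator of $W$.
In place of Theorem~\ref{thm: injective}, the proofs in \cite{DT,BT} use the chain
\begin{align*}
  \length(Z) &= \dim T/(I_Z+(\d)) \geq \dim T/(W^\perp+(\d)) \\
  &= \dim T/W^\perp - \dim T/(\d W)^\perp = \dim \Diff(W) - \dim \Diff(\d W).
\end{align*}
The first equality requires that $\d$ be a nonzerodivisor on $T/I_Z$, together with either B\'ezout's theorem
or an exact sequence and the eventual value of the Hilbert function of $Z$ (see \cite[Remark~3.1]{CCCGW}).
The second comes from the colon ideal formula and exact sequence of \cite[Lemmas~2.3--2.5]{DT}.
The third is the duality between an apolar algebra and the space of derivatives.
All three are replaced here by \eqref{eq: squares} and the rank--nullity theorem.
\end{remark}

\begin{remark}
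The conjugation in Theorem~\ref{thm: injective} cannot be omitted.
The points $[x_1]$ and $[x_1+x_2+ix_3]$ form a scheme apolar to $f = x_2+ix_3$.
The polynomial $t_2+it_3$ vanishes at both, whereas $\bar f = t_2-it_3$ takes the values $0$ and $2$.
\end{remark}

The other bounds of \cite[\S3]{DT} follow at once.
The bound for a semi-invariant form $F$ is the case $W = \C F$ of Theorem~\ref{thm: main}, and the remaining two are these.

\begin{cor}[{\cite[Theorem~3.1 and Corollary~3.6]{DT}}]
For an arbitrary subspace $W \subseteq S^d V$, the conclusion of Theorem~\ref{thm: main} holds for all $\d$ in a dense open subset of $V^*$.
Whenever it holds for $W = \C F \neq 0$ and $\d = \d_1$, we have $cr(F) \geq \dim \Diff(F_k)$,
where $F_k x_1^k$ is the leading term of $F$ as a polynomial in $x_1$.
\end{cor}

\begin{proof}
Fix an apolar scheme of length $cr(W)$.
Theorem~\ref{thm: injective} applies to each $\d$ that vanishes at none of its finitely many points.
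For the second claim, $F_k = \d_1^k F/k!$ and all its derivatives lie in $K$.
\end{proof}

\section{Examples}\label{section: examples}

To apply Theorem~\ref{thm: main} it is enough to list linearly independent elements of $\Diff(W)$ that $\d$ annihilates.
The numerical bounds below are all due to Derksen and Teitler \cite[\S4]{DT}.

\begin{example}
The group $\SL_n \times \SL_n$ acts irreducibly on $n \times n$ matrices and fixes $\dett_n$.
Take $\d = \d/\d x_{1,1}$.
Up to sign, every minor is a derivative of $\dett_n$, including the empty minor $1$.
Different minors share no monomial, so they are linearly independent.
There are $\sum_j \binom{n}{j}^2 = \binom{2n}{n}$ of them, and $\binom{2n-2}{n-1}$ use both the first row and the first column.
The others are annihilated by $\d$, so
\[
  cr(\dett_n) \geq \binom{2n}{n} - \binom{2n-2}{n-1}.
\]
Since minors have real coefficients, Theorem~\ref{thm: injective} says more:
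these same minors are linearly independent functions on every zero-dimensional apolar scheme in the chart of matrices with upper left entry $1$.
For $n=3$ the $14$ functions are the constant $1$, eight entries, and five $2 \times 2$ minors.
\end{example}

\begin{example}
Let $\pf_n$ be the Pfaffian of the generic skew-symmetric matrix of size $2n \geq 4$.
It is fixed by $\SL_{2n}$, which acts irreducibly on such matrices by $M \mapsto AMA^t$.
Take $\d = \d/\d x_{1,2}$.
Each of the $2^{2n-1}$ even subsets of $\{1,\dotsc,2n\}$ gives a principal sub-Pfaffian in $\Diff(\pf_n)$, and again no two share a monomial.
Discarding the $2^{2n-3}$ subsets that contain $\{1,2\}$ leaves
\[
  cr(\pf_n) \geq 3 \cdot 2^{2n-3}.
\]
\end{example}

\begin{example}
Let $X$ and $Y$ be generic matrices of sizes $p \times q$ and $q \times r$.
Let $V$ be spanned by their entries and $W \subseteq S^2 V$ by the entries of $XY$.
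Then $W$ is stable under $\GL_p \times \GL_q \times \GL_r$.
The representation $V^*$ has two non-isomorphic irreducible summands,
and $\d = \d/\d x_{1,1} + \d/\d y_{1,1}$ has a nonzero component in each, so Theorem~\ref{thm: main} applies.
In $\Diff(W) = \C \oplus V \oplus W$, the operator $\d$ annihilates the constants, a hyperplane of $V$,
and the entries of $XY$ outside the first row and column.
Hence
\[
  cr(W) \geq 1 + (pq+qr-1) + (p-1)(r-1) = pq+qr+pr-p-r+1.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{dBR1}
C.~de Boor and A.~Ron, \emph{On multivariate polynomial interpolation}, Constr. Approx. \textbf{6} (1990), 287--302.

\bibitem{dBR2}
C.~de Boor and A.~Ron, \emph{The least solution for the polynomial interpolation problem}, Math. Z. \textbf{210} (1992), 347--378.

\bibitem{BT}
J.~Buczy\'nski and Z.~Teitler, \emph{Some examples of forms of high rank}, arXiv:1503.08253.

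\bibitem{CCCGW}
E.~Carlini, M.~V. Catalisano, L.~Chiantini, A.~V. Geramita, and Y.~Woo,
\emph{Symmetric tensors: rank, Strassen's conjecture and $e$-computability}, arXiv:1506.03176.

\bibitem{DT}
H.~Derksen and Z.~Teitler, \emph{Lower bound for ranks of invariant forms}, J. Pure Appl. Algebra \textbf{219} (2015), no.~12, 5429--5441.
Statement numbers refer to the preprint, arXiv:1409.0061.

\bibitem{F}
E.~Fischer, \emph{\"Uber die Differentiationsprozesse der Algebra}, J. Reine Angew. Math. \textbf{148} (1918), 1--78.

\bibitem{HJKKS}
K.~Han, J.-H. Ju, T.~Kim, Y.~Kim, and S.~Sim, \emph{Ranks of monomials and elementary symmetric polynomials}, arXiv:2612.34894.

\bibitem{IK}
A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics, vol.~1721, Springer, 1999.

\bibitem{RS}
K.~Ranestad and F.-O. Schreyer, \emph{On the rank of a symmetric form}, J. Algebra \textbf{346} (2011), 340--342.

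\bibitem{Sh}
S.~M. Shafiei, \emph{Apolarity for determinants and permanents of generic matrices}, J. Commut. Algebra \textbf{7} (2015), 89--123.

\end{thebibliography}

\end{document}
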